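\documentclass[12pt]{iopart}
\usepackage{iopams}
\eqnobysec

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\res}{\mathop{\rm res}\nolimits}
\newcommand{\Ds}{D_{\rm s}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title[Conjugate pairs in local field theories]{Reduced phase space:
conjugate pairs and the absence of half degrees of freedom in local
field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

We prove that a Lorentz invariant or generally covariant local field
theory without ineffective constraints has a whole number of degrees
of freedom. The Lagrangian may be nonlinear and of any order, in any
dimension, with any finite number of bosonic fields and any gauge
freedom. Parity invariance is not needed. The result follows from a
Darboux theorem which requires no symmetry: In any slicing without
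instantaneous modes, the physical perturbations of a local action form
canonically conjugate pairs, and so do its second class constraints.
In two or more space dimensions the count stays whole in the presence
of elliptic instantaneous modes. We also determine exactly which
linear reduced phase spaces come from local actions without
instantaneous modes. Examples show that the hypotheses are needed, and
that evolution equations with an odd number of components are not the
gauge invariant content of any local action with effective
constraints.

\end{abstract}

\maketitle


\section{Introduction}
\label{sec.introduction}

One of the first questions to ask of a classical theory is how many
degrees of freedom it has. For a singular Lagrangian the standard
answer comes from the constraint analysis of Dirac (1950, 1964) and
Bergmann (1949). Pons \etal (1999) studied its geometric form, in
which the final constraint surface is divided by the kernel of the
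presymplectic form. With $2n$ canonical variables, $n_1$ first class
constraints and $n_2$ second class constraints, the resulting space
${\cal P}_f$ has dimension
\begin{equation}
    \dim{\cal P}_f = 2n-2n_1-n_2\ .
    \label{count}
\end{equation}
In mechanics this number is even, since an invertible antisymmetric
matrix has even size. Pons \etal showed that an ineffective
constraint, such as $p^2=0$, can nevertheless leave the Lagrangian
theory with an odd number of physical initial data. They also stressed
that canonical quantization needs an even number.

In field theory equation \eref{count} is read per point of space, and
the argument for evenness fails. The brackets of the constraints are
now differential operators, and $\partial_x$ is a skew matrix of size
one. Odd counts, or half degrees of freedom, do occur. Well known
cases are the chiral boson (Floreanini and Jackiw 1987) and
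Ho\v{r}ava gravity (Li and Pang 2009, Henneaux \etal 2010).

It is widely expected that Lorentz invariance forbids them. The
question matters in practice, because it decides whether one
constraint is enough to remove a ghost. In massive gravity the partner
constraint had to be found by direct calculation (Hassan and Rosen
2012). Crisostomi \etal (2017) established the property for degenerate
higher derivative scalar theories and stated the expectation that it
holds more generally. Generalized Proca theories were treated by
Sanongkhun and Vanichchapongjaroen (2019). Errasti D\'{\i}ez (2022)
proposed the Proca-Nuevo theory as a counterexample. In reply, de Rham
\etal (2023) found the missing constraint in two dimensions, and for a
minimal model in all dimensions. They also gave a general argument,
which uses parity invariance and supposes that the unpaired variable
can be separated so as to obey a local first order equation. To our
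knowledge no proof for general Lagrangians has been given.

Even the count itself needs care, since spatial derivatives in the
brackets can stop the usual algorithm (D'Ambrosio \etal 2023). An
alternative is to count free Taylor coefficients, as Einstein (1955)
did; see Seiler (2010) and Heisenberg (2025). For linear equations
with constant coefficients, Lyakhovich and Piontkovski (2025)
expressed this covariant count as the multiplicity of a module.

Here we prove the expected property for all local bosonic Lagrangians
without ineffective constraints, and we find that its source is
locality. Unless the slicing has instantaneous modes, the reduced
phase space of a local action, linearized about a solution, has a
basis of canonically conjugate pairs. It follows that Einstein's count
is even for every local Lagrangian, with or without symmetry. Lorentz
invariance serves only to ensure that, at the general solution, no
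inertial frame has instantaneous modes. The mechanism is that the
local gauge invariants determine a lattice which is self-dual under
the bracket. We show that this property is also sufficient for a
linear reduced phase space to come from a local action.

Several of our tools are borrowed. The description of observables as
torsion elements of a module comes from control theory (Pommaret
2001). Fractions of differential operators were used for Dirac
reduction by De Sole \etal (2014). Our bracket is an algebraic form of
that of Peierls (1952), written with the residue of Adler (1979).
Lemma \ref{lem.harder} adapts to differential operators a theorem of
Harder on forms over polynomial rings (see Scharlau 1985, and
Djokovi\'c 1976 for Hermitian forms). The action in the sufficiency
proof is modelled on that of Henneaux and Teitelboim (1988) for chiral
forms.

Section \ref{sec.kernel} constructs the quotient by the kernel for a
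field theory and expresses it through the linearized field equations.
Our treatment is local: As usual in a count per point, spatial
operators are inverted formally, and their zero modes and boundary
conditions are left aside. Section \ref{sec.obstructions} examines the
dependence on the slicing. The main theorems are proved in section
\ref{sec.physical}. Section \ref{sec.examples} contains examples, and
section \ref{sec.conclusions} our conclusions.


\section{The kernel of the presymplectic form in field theory}
\label{sec.kernel}

Let the coordinates be $x^0=t,x^1,\dots,x^d$, with $d\geq1$. A local
function depends smoothly on $x$, on real bosonic fields $u^i$
$(i=1,\dots,N)$ and on finitely many derivatives $u^i_\alpha$. Its
linearization is the row of differential operators
\[  f' := \left(\sum_\alpha{\partial f\over\partial u^i_\alpha}\,
        \partial^\alpha\right)_{i=1,\dots,N}\ .
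\]
The Lagrangian $L$ is a local function, with Euler-Lagrange
expressions $[L]_i$. The rows $[L]_i'$ form the Jacobi operator $J$,
and the linearized equations are $J\,\delta u=0$. We write $*$ for the
formal adjoint, which includes transposition. Because $J$ is a second
variation,
\begin{equation}
    J^*=J\ .
    \label{selfadjoint}
\end{equation}

We regard the coefficients of $J$ as elements of a field
$K\supset\mathbb{R}$ with commuting $\mathbb{R}$-linear derivations
$\partial_\mu$. To study perturbations of a given analytic solution of
an analytic theory, take the real meromorphic functions on a connected
open set.

To study the nonlinear theory, use the general solution instead. Fix
an algebra $\cal A$ of local functions, defined on a common open
domain, which contains $L$, the $x^\mu$ and the $u^i_\alpha$ and is
closed under partial differentiation. A {\it branch} is a prime ideal
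$\fp\subset{\cal A}$ which contains the $[L]_i$ and is closed under
total derivatives. One should think of it as the set of equations
valid on an irreducible family of solutions. We then let $K$ be the
field of fractions of ${\cal A}/\fp$. This amounts to the usual
practice of dividing by any function that does not vanish identically
on the family.

We call the branch {\it effective} if, for every $f\in\fp$, the row
$f'$ is a combination over $K$ of the rows of $J$ and their
derivatives. This is our precise meaning for the absence of
ineffective constraints. It holds if for each $f\in\fp$ there is an
$s\notin\fp$ such that $sf$ is a combination of the $[L]_i$ and their
total derivatives, as one sees by linearizing that identity. Thus it
holds whenever the equations of the branch can be derived without
steps like that from $f^2=0$ to $f=0$.

Introduce the rings of operators
\[  D:=K[\partial_t,\partial_1,\dots,\partial_d]\ ,\qquad
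    \Ds:=K[\partial_1,\dots,\partial_d]\ .
\]
We use the following standard facts (McConnell and Robson 1987). A
Noetherian domain $A$ has a skew field of fractions, in which finitely
many elements have a common denominator on either side. If $A$ carries
a derivation, then $A[\partial]$ is again a Noetherian domain, and its
global dimension exceeds that of $A$ by at most one. Localization at
an Ore set of $A$ is exact and commutes with adjoining $\partial$. If
$A$ is a skew field, $A[\partial]$ has division with remainder on both
sides and is a principal ideal domain. Over a principal ideal domain,
finitely generated torsion free modules are free.

Let $F$ and $\cal F$ be the skew fields of fractions of $\Ds$ and $D$.
For constant coefficients $F$ consists of the rational functions of
the wave vector. For $c\in F$ we put $\dot c:=[\partial_t,c]\in F$.
Modules are left modules, and their elements are written as rows.

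A row $a\in D^N$ stands for the linear expression $a\,\delta u$. On
shell these expressions form the module $M:=D^N/D^NJ$. A gauge
transformation is $\delta u=r\epsilon$, with $\epsilon$ arbitrary and
$r$ a column over $D$ such that $Jr=0$. By linear algebra over
$\cal F$, we have $ar=0$ for all such $r$ exactly when
$a\in{\cal F}^NJ$. The local gauge invariants are therefore
\begin{equation}
    T:=S/D^NJ\ ,\qquad S:=D^N\cap{\cal F}^NJ\ .
    \label{T}
\end{equation}
The $D$-module $T$ is finitely generated. It consists of the elements
of $M$ which are annihilated by some nonzero operator.

If $A\subset F$ is obtained from $\Ds$ by Ore localizations, we put
\[  S_A:=A[\partial_t]^N\cap{\cal F}^NJ\ ,\qquad
    T_A:=S_A/A[\partial_t]^NJ\ .
\]
Clearing denominators gives $S_A=AS$ and $T_A=A\otimes_{\Ds}T$. In
particular,
\begin{equation}
    V:=T_F\ ,\qquad \nu_t:=\dim_F V\ .
    \label{V}
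\end{equation}
The dimension $\nu_t$ is finite, because $V$ is a finitely generated
torsion module over $F[\partial_t]$.

To define a bracket on $V$, embed $\cal F$ in the skew field
$F((\partial_t^{-1}))$ of formal series
$\sum_{k\leq m}c_k\partial_t^k$, and let $\res$ denote the coefficient
$c_{-1}$. For $a,b\in F$ we have
\[  \res(aXb)=a(\res X)b\ ,\qquad \res X^*=-(\res X)^*\ .
\]
Since
$\res(\partial_t^j\sum_{k\geq0}\partial_t^{-k-1}y_k)=y_j$, the residue
has the following property for each of the above rings $A$:

\medskip\noindent
(R) {\it Every $A$-linear map $A[\partial_t]\to A$ has the form
$X\mapsto\res(XY)$ for exactly one series $Y$ over $A$ which contains
only negative powers of $\partial_t$.}
\medskip

\noindent For $a=XJ$ and $b=YJ$ in $S_F$, we set
\begin{equation}
    \{a,b\}:=\res(XJY^*)=\res(Xb^*)=\res(aY^*)\ .
    \label{bracket}
\end{equation}
Here $X$ and $Y$ may be any rows of series, since solvability of
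linear equations is unaffected by enlarging the skew field. The last
two forms show that the result depends only on $a$ and $b$. They also
show that it vanishes if $X$ or $Y$ is polynomial in $\partial_t$.
Thus the bracket is defined on $V$. It is skew-Hermitian and
conserved:
\begin{eqnarray}
    \{ca,b\}=c\{a,b\}\quad(c\in F)\ ,\qquad \{b,a\}=-\{a,b\}^*\ ,
    \label{skew}\\
    {[}\partial_t,\{a,b\}]=\{\partial_ta,b\}+\{a,\partial_tb\}\ .
    \label{conserved}
\end{eqnarray}

We now relate $V$ to the canonical formalism. Let $m\geq1$ bound the
number of time derivatives in $L$. Replace $\partial_t^ku$ by
independent variables $q_k$, with $q_0=u$, and use
\[  \tilde L:=L(q_0,\dots,q_m)
        +\sum_{k=0}^{m-1}p_k\cdot(\dot q_k-q_{k+1})\ .
\]
The canonical variables are the $2n=2mN$ components of $q_k,p_k$ with
$k<m$, while $q_m$ plays the role of the multipliers. The Jacobi
operator of $\tilde L$ has the form
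\[  \tilde J=B\partial_t-{\cal H}\ ,\qquad B={\rm diag}(\Omega,0)\ ,
\]
where $\Omega$ is the constant symplectic matrix and $\cal H$ is
spatial.

Varying the variables other than $u$ gives equations which determine
these variables, one after another, as local functions of $u$. The
remaining equation is then $[L]_i=0$. Hence the block $U$ of
$\tilde J$ which belongs to the new variables is invertible over $D$,
and its Schur complement is $J$. In other words,
$\tilde J=\Theta\,{\rm diag}(J,U)\,\Theta^*$ with $\Theta$ invertible
over $D$. The block $U$ contributes nothing to $M$ or to the residue
in \eref{bracket}. So $M$, $T$, $V$ and the bracket may equally be
computed from $\tilde J$.

Let $Z=F^{2n}$ be the space of spatial rows which involve only the
canonical variables. Its Poisson bracket is
$\{a,b\}_0:=a\Omega^{-1}b^*$. Let $C\subset Z$ consist of the elements
of the form $X\tilde J$ with $X$ a row over $F[\partial_t]$. These are
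the constraints of the linearized theory, of all generations. Let
$C^\perp$ be the space orthogonal to $C$ under $\{\,,\}_0$. Its
elements generate the vectors tangent to the final constraint surface.
The first class constraints, $C\cap C^\perp$, generate the kernel of
the presymplectic form.

\begin{proposition}
\label{prop.quotient}
There is a bracket preserving isomorphism
\begin{equation}
    V\cong{C^\perp\over C\cap C^\perp}\ .
    \label{quotient}
\end{equation}
In particular the bracket on $V$ is nondegenerate, and
$\nu_t=2n-2n_1-n_2$, where $n_1:=\dim(C\cap C^\perp)$ and
$n_2:=\dim C-n_1$.
\end{proposition}

For the proof, call a row $Y=\partial_t^{-1}y+\cdots$ of negative
powers admissible if $Y\tilde J$ is polynomial. In that case
$Y\tilde J=yB\in Z$, and
\begin{equation}
    \res(cY^*)=-cy^*=\{c,Y\tilde J\}_0\qquad(c\in Z)\ .
    \label{admissible}
\end{equation}
If $c=X\tilde J\in C$, then $cY^*=X(Y\tilde J)^*$ is polynomial and
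has no residue. Thus $Y\tilde J\in C^\perp$.

Conversely, let $v\in C^\perp$. The functional $\{\,\cdot\,,v\}_0$ on
$Z$ vanishes on $C$. It therefore extends to an $F$-linear functional
on all polynomial rows which vanishes on $X\tilde J$ for every
polynomial $X$. By (R), the extension is $X\mapsto\res(XY^*)$ for a
row $Y$ of negative powers. By (R) again, $\tilde JY^*$ has no
negative powers. So $Y$ is admissible, and \eref{admissible} gives
$v=Y\tilde J$.

We thus have a map $C^\perp\to V$ with kernel $C\cap C^\perp$. It
preserves brackets, by \eref{bracket} and \eref{admissible}. It is
also onto: If $X$ is a row of series with $X\tilde J$ polynomial, then
the negative part $Y$ of $X$ is admissible, and $Y\tilde J$ has the
same class in $V$ as $X\tilde J$. This proves the proposition.

For the nonlinear theory on a branch, the constraints must be taken in
effective form. Accordingly, let $C_\fp$ consist of the elements of
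$Z$ whose class in $F\otimes_{\Ds}M$ is an $F$-linear combination of
the $f'$ with $f\in\fp$. This space contains the linearization of
every relation among the canonical variables and their spatial
derivatives which holds on the branch. (If $\cal A$ consists of
rational functions, these linearizations span $C_\fp$, because in
characteristic zero all linear relations among differentials come from
algebraic relations.) The quotient \eref{quotient}, formed with
$C_\fp$, is the tangent space of the reduced phase space ${\cal P}_f$
at the general solution. We write $\dim{\cal P}_f$ for its dimension
over $F$; this is the count \eref{count} per point.

The number $\dim{\cal P}_f$ is the rank of $\{\,,\}_0$ on
$C_\fp^\perp$. Since $C\subset C_\fp$, we always have
\begin{equation}
    \dim{\cal P}_f\leq\nu_t\ .
    \label{bound}
\end{equation}
On an effective branch $C_\fp=C$, so that the tangent space is $V$ and
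equality holds.


\section{Obstructions from the choice of slicing}
\label{sec.obstructions}

The module $T$ makes no reference to a time coordinate, but $V$ does.
Choose generators $O_1,\dots,O_l$ of $T$ over $D$. Each of them
satisfies some nontrivial equation
\begin{equation}
    \Pi_iO_i=0\ ,\qquad
    \Pi_i=c_i\partial_t^{k_i}
        +\mbox{lower powers of $\partial_t$}\ ,
    \label{leading}
\end{equation}
with $0\neq c_i\in\Ds$. We call the slicing {\it evolutionary} if we
can take all $c_i=1$. Otherwise a spatial operator must be inverted to
advance the gauge invariants in time, and we say that there are
instantaneous modes. The condition concerns gauge invariants only; an
elliptic equation for a lapse or a Coulomb potential does not violate
it.

The slicing is evolutionary exactly when $T$ is finitely generated
over $\Ds$. Indeed, if $c_i=1$, the $\partial_t^jO_i$ with $j<k_i$ are
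generators. Conversely, finite generation makes the chain of
submodules spanned by $O,\partial_tO,\dots,\partial_t^kO$ stationary,
so every $O\in T$ is annihilated by an operator monic in $\partial_t$.
The same argument applies to $T_A$ over $A$.

Let $\sigma$ denote the principal symbol. We call a constant covector
$\xi\in\mathbb{R}^{d+1}$ {\it non-characteristic} if the $O_i$ and
$\Pi_i$ can be chosen so that every $\sigma(\Pi_i)(\xi)$ is a nonzero
element of $K$. Any one choice excludes only the zeros of a nonzero
polynomial. So the non-characteristic covectors form a dense open set,
which is stable under nonzero rescaling.

Let $T_k$ be the $K$-span of the derivatives of order at most $k$ of
the $O_i$. Its dimension is the number of their free Taylor
coefficients up to that order. Einstein's count, applied to the gauge
invariants, is the number $\nu$ in
\begin{equation}
    \dim_KT_k=\nu\,{k^d\over d!}+{\rm O}(k^{d-1})\ .
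    \label{einstein}
\end{equation}
A change of generators shifts $k$ by at most a bounded amount, so
$\nu$ depends neither on the generators nor on the slicing.

\begin{proposition}
\label{prop.slicing}
There is an integer $\nu$ for which \eref{einstein} holds, and
$\nu_t\leq\nu$ in every slicing. If $\mathbf{d}t$ is
non-characteristic, the slicing is evolutionary and $\nu_t=\nu$.
\end{proposition}

To see this, consider first finitely many elements of $T$ which span a
subspace of $V$ of dimension $r$. Their spatial derivatives of order
at most $k$ span a $K$-space of dimension
$rk^d/d!+{\rm O}(k^{d-1})$. In fact $r$ of the elements generate a
free $\Ds$-module, which gives the lower bound. Each of the others is
sent into that module by some nonzero $c\in\Ds$. Modulo left multiples
of $c$, the spatial operators of order at most $k$ have dimension
${\rm O}(k^{d-1})$, which gives the upper bound.

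Now let $\mathbf{d}t$ be non-characteristic, as can be arranged by a
linear change of coordinates. Then we may take $c_i=1$, with $k_i$ the
total order of $\Pi_i$. Equations \eref{leading} remove high time
derivatives without raising the order. So the spatial derivatives of
order at most $k$ of the $\partial_t^jO_i$, $j<k_i$, span a space
lying between $T_k$ and $T_{k+\max k_i}$. This gives \eref{einstein}
with $\nu=\nu_t$. In any other slicing the lower bound alone gives
$\nu_t\leq\nu$, and the proposition follows.

Symmetry enters our argument only at the next step. Suppose that a
group of linear coordinate transformations acts linearly on the fields
and preserves the action and the algebra $\cal A$. We have in mind the
connected Lorentz group, or $GL^+(d+1,\mathbb{R})$ for a generally
covariant theory. We call a branch {\it invariant} if the group
preserves $\fp$. For polynomial or rational Lagrangians, every
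irreducible component of the space of solutions is invariant. This is
because there are finitely many components (Kolchin 1973), and a
connected Lie group has no proper subgroup of finite index.

On an invariant branch, each group element induces an automorphism of
$K$. It extends to an automorphism of $D$, acting linearly on the
$\partial_\mu$, and there is a compatible bijection of $M$ and hence
of $T$. These maps carry one choice of $O_i$ and $\Pi_i$ into another.
Therefore the set of non-characteristic covectors is invariant under
the group. Being dense, it contains a timelike covector, and so it
contains them all. We have shown:

\begin{proposition}
\label{prop.lorentz}
On a Lorentz invariant branch every timelike covector is
non-characteristic. On an invariant branch of a generally covariant
theory every nonzero covector is non-characteristic.
\end{proposition}

This is a statement about the general solution. A given slicing may
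still be characteristic for particular solutions.


\section{Physical space}
\label{sec.physical}

A {\it conjugate pair} is a pair of vectors $Q,P$ with
$\{Q,Q\}=\{P,P\}=0$ and $\{Q,P\}=1$. A space is {\it anisotropic} if
$\{v,v\}\neq0$ for all $v\neq0$. We use Witt's theorem (Scharlau 1985,
chapter 7): A finite dimensional nondegenerate skew-Hermitian space,
over a skew field of characteristic other than two, is the orthogonal
sum of planes spanned by conjugate pairs and of an anisotropic space,
and the latter is unique up to isometry. Let $V_0$ be the anisotropic
part of $V$. In mechanics $V_0=0$ trivially. We will show that
locality forces the same conclusion in field theory.

Let $A$ be a $*$-stable ring with $\Ds\subset A\subset F$. An
{\it $A$-lattice} is a finitely generated $A$-submodule
$\Gamma\subset V$ which spans $V$. Its dual is
\[  \Gamma^\#:=\{v\in V:\ \{a,v\}\in A
        \ \mbox{for all}\ a\in\Gamma\}\ ,
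\]
and $\Gamma$ is {\it self-dual} if $\Gamma^\#=\Gamma$. Write $\bar T$
for the image of $T$ in $V$.

By a frame we mean a linear choice of the spatial coordinates. A
change of frame does not alter $\Ds$, $F$ or $V$. Given a frame, let
$E\subset F$ be the skew field of fractions of
$K[\partial_2,\dots,\partial_d]$; for $d=1$ it is $K$. Then
$E[\partial_1]$ is a principal ideal domain with skew field of
fractions $F$. In this section $\deg$ is the degree in $\partial_1$,
extended to $F$ by $\deg(g^{-1}h)=\deg h-\deg g$.

\begin{lemma}
\label{lem.dual}
Let $A$ be $E[\partial_1]$ or a $*$-stable Ore localization of it. If
$T_A$ is finitely generated over $A$, then $\Gamma:=A\bar T$ is a
self-dual $A$-lattice.
\end{lemma}

To prove this, put $R:=A[\partial_t]$ and
$\hat R:=A((\partial_t^{-1}))$, and note that $\Gamma$ is the image of
$S_A$. Let $a,b\in S_A$. By finite generation, $\Pi a=XJ$ for some
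monic $\Pi\in R$ and some $X\in R^N$. A monic operator is invertible
in $\hat R$. Hence $\{a,b\}=\res(\Pi^{-1}Xb^*)$ lies in $A$, and
$\Gamma\subset\Gamma^\#$.

For the reverse inclusion we need to know that $S_A$ is a projective
$R$-module. Take $j$ columns over $R$ which span the solutions of
$Jr=0$ over $\cal F$. Multiplication by them is a map $R^N\to R^j$
with kernel $S_A$. Since $A$ is a principal ideal domain, $R$ has
global dimension at most two. Over such a ring the kernel of a map
between free modules is projective.

Now let $v\in\Gamma^\#$. By (R), each $a\in S_A$ determines a unique
class $\lambda(a)\in\hat R/R$ such that
\[  \res(X\lambda(a))=\{Xa,v\}\qquad(X\in R)\ .
\]
Uniqueness shows that $\lambda$ is $R$-linear and vanishes on $R^NJ$.
By projectivity it lifts to an $R$-linear map
$\theta:S_A\to\hat R$. The values of $\theta$ on the rows of $J$ lie
in $R$. Collect them in a column $\beta$, so that
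\[  \theta(XJ)=X\beta\qquad(X\in R^N)\ .
\]
In particular $XJ=0$ implies $X\beta=0$. Clearing denominators, the
same holds for $X\in{\cal F}^N$. Therefore $\beta=JY^*$ for some
$Y\in{\cal F}^N$. By \eref{selfadjoint}, the row $b:=\beta^*$ equals
$YJ$, and so $b\in S_A$.

Take any $a=XJ\in S_A$, and a nonzero $\Pi\in R$ with $\Pi X\in R^N$.
Then $\Pi\theta(a)=\Pi X\beta$, whence $\theta(a)=Xb^*$ and
\[  \{a,v\}=\res\theta(a)=\res(Xb^*)=\{a,b\}\ .
\]
By nondegeneracy $v$ is the class of $b$. Thus $v\in\Gamma$, and the
lemma is proved.

Next we find what self-duality implies. We will use the degree of the
determinant of Dieudonn\'e (1943). It is a homomorphism
$\deg\det:GL_r(F)\to\mathbb{Z}$, which on a triangular matrix is the
sum of the degrees of the diagonal entries. It is unchanged by $*$,
since triangular and permutation matrices generate the group. A
nonsingular matrix over $E[\partial_1]$ can be made triangular by
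Euclid's algorithm. So $\deg\det$ is nonnegative on such matrices, and
it vanishes on those invertible over $E[\partial_1]$.

\begin{lemma}
\label{lem.harder}
If $V$ has a self-dual lattice over $A=E[\partial_1]$, then
$\deg\{v,v\}$ is even for every nonzero $v\in V_0$.
\end{lemma}

Call the lattice $\Gamma$. Note that if some vectors of $\Gamma$ have
a matrix of brackets which is invertible over $A$, then their span is
an orthogonal summand of $\Gamma$, and its complement is again
self-dual.

Suppose that $\{v,v\}=0$ for some $v\neq0$. The quotient
$\Gamma/(Fv\cap\Gamma)$ is torsion free, hence free. So $Fv\cap\Gamma$
is generated by a vector $e$ which belongs to a basis of $\Gamma$.
Self-duality gives $f\in\Gamma$ with $\{e,f\}=1$. Then $e$ and
$f-{1\over2}\{f,f\}e$ are a conjugate pair, which we split off.
Repeating this and using Witt's theorem, we may assume that $V=V_0$.

We now reduce a basis $e_1,\dots,e_r$ of $\Gamma$ by the exchange
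method of Lenstra \etal (1982). Orthogonalize it over $F$:
\[  e_i=f_i+\sum_{j<i}\mu_{ij}f_j\ ,\qquad
    \alpha_i:=\{f_i,f_i\}\neq0\ ,\qquad \delta_i:=\deg\alpha_i\ .
\]
The sum $s_k:=\delta_1+\cdots+\delta_k$ is $\deg\det$ of the matrix of
brackets of $e_1,\dots,e_k$. Hence $s_k\geq0$, and $s_r=0$ by
self-duality. Choose the basis so that $s_1+\cdots+s_r$ is least.

Suppose that $\delta_{i+1}<\delta_i$. By subtracting a multiple of
$e_i$ from $e_{i+1}$, we can arrange that $\mu:=\mu_{i+1,i}$ is zero
or has negative degree. Now exchange $e_i$ and $e_{i+1}$. This
replaces $\alpha_i$ by $\alpha_{i+1}+\mu\alpha_i\mu^*$, whose degree
is less than $\delta_i$. So it lowers $s_i$ and leaves the other $s_k$
alone, which is impossible. Therefore
\[  0\leq\delta_1\leq\cdots\leq\delta_r\ ,\qquad
    \delta_1+\cdots+\delta_r=0\ ,
\]
and $\{e_1,e_1\}$ is a nonzero element of $E$. We split off $e_1$ and
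continue. The result is an orthogonal basis $e_i$ with
$\varepsilon_i:=\{e_i,e_i\}\in E$.

Finally let $v=\sum a_ie_i\neq0$, and let $k$ be the largest degree of
the $a_i$. Expand $a_i=\gamma_i\partial_1^k+\cdots$ in decreasing
powers of $\partial_1$, with $\gamma_i\in E$. Then
\[  \{v,v\}=(-1)^k\Big(\sum_i\gamma_i\varepsilon_i\gamma_i^*\Big)
        \partial_1^{2k}+\cdots\ .
\]
The sum is the bracket of the nonzero vector $\sum\gamma_ie_i$ with
itself, so it does not vanish. Hence $\deg\{v,v\}=2k$, which proves
the lemma.

Both lemmas hold in every frame, and we now use the freedom to choose
one. Let $\alpha=g^{-1}h$, with $g,h\in\Ds$, be any nonzero element of
$F$ such that $\alpha^*=-\alpha$. Then $gh^*=-hg^*$. Taking the
adjoint multiplies the principal symbol of an operator of order $k$ by
$(-1)^k$, so the orders of $g$ and $h$ differ by an odd number. If
neither $\sigma(g)$ nor $\sigma(h)$ vanishes at $\mathbf{d}x^1$, these
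orders are the degrees in $\partial_1$. Thus
\begin{equation}
    \alpha^*=-\alpha\neq0\quad\Longrightarrow\quad
    \deg\alpha\ \mbox{is odd in a dense open set of frames.}
    \label{odd}
\end{equation}

\begin{theorem}
\label{thm.pairs}
For any local Lagrangian, on any analytic solution or any branch, and
in any evolutionary slicing, $V$ has a basis $Q^a,P_a$ with
\begin{equation}
    \{Q^a,P_b\}=\delta^a_b\ ,\qquad\{Q^a,Q^b\}=\{P_a,P_b\}=0\ .
    \label{darboux}
\end{equation}
The $Q^a$ can be taken to be local gauge invariants. The second class
constraints can also be arranged in mutually commuting conjugate
pairs. In particular $\nu_t$ and $n_2$ are even.
\end{theorem}

Indeed, suppose that $V_0$ contained a vector $v\neq0$. By lemmas
\ref{lem.dual} and \ref{lem.harder}, $\deg\{v,v\}$ would be even in
every frame. This contradicts \eref{skew} and \eref{odd}. So $V_0=0$,
which is \eref{darboux}. Replacing a pair $Q,P$ by $cQ,(c^*)^{-1}P$,
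with a suitable $c\in\Ds$, puts $Q$ in $\bar T$.

As for the constraints, let $C_2$ and $V_1$ be complements of
$C\cap C^\perp$ in $C$ and in $C^\perp$. They are nondegenerate and
orthogonal, and $V_1\cong V$. The space orthogonal to both has
dimension $2n_1$. It contains $C\cap C^\perp$, which has dimension
$n_1$ and zero bracket, so it is a sum of conjugate pairs. The same is
true of $V_1$ and of $Z$. By the uniqueness in Witt's theorem $C_2$
has no anisotropic part, and the proof is complete.

Combining theorem \ref{thm.pairs} with propositions
\ref{prop.slicing} and \ref{prop.lorentz} and with \eref{bound}, we
obtain the answer to our original question.

\begin{theorem}
\label{thm.whole}
For any local Lagrangian, on any analytic solution or any branch,
Einstein's count $\nu$ is even.

If the theory is Lorentz invariant and the branch is invariant, then
$\nu_t=\nu$ and $\dim{\cal P}_f\leq\nu$ in every inertial frame. If
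the branch is also effective, then $\dim{\cal P}_f=\nu$, and the
theory has the whole number $\nu/2$ of degrees of freedom. For a
generally covariant theory the same holds for every slicing by
coordinate hyperplanes.
\end{theorem}

Upper bounds can therefore be rounded down without any search for
further constraints, and this does not require effectiveness. For
example, let $L(u,\partial u)$ be Lorentz invariant, and let the
Hessian $W_{ij}=\partial^2L/\partial\dot u^i\partial\dot u^j$ have
$\kappa$ independent null vectors on an invariant branch. Contracting
them with the rows of $\tilde J$ that belong to $q_1$ gives $\kappa$
independent elements of $C$. So $\nu_t\leq2N-\kappa$, and since
$\nu_t$ is even,
\begin{equation}
    \dim{\cal P}_f\leq\nu_t\leq2N-2\lceil\kappa/2\rceil\ .
    \label{hessian}
\end{equation}
The Hessian of extended Proca-Nuevo theory has a null vector (de Rham
\etal 2023). Thus every model of that family, in $d+1$ dimensions, has
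at most $d$ degrees of freedom on each invariant branch.

Many theories with a preferred slicing do have instantaneous modes.
Our method shows which of these can produce an odd count.

\begin{theorem}
\label{thm.elliptic}
Suppose that equations \eref{leading} can be chosen so that no symbol
$\sigma(c_i)$ has a factor of odd degree in $K[\xi_1,\dots,\xi_d]$.
Then $\nu_t$ is even. In particular, $\nu_t$ is even on an analytic
solution if $d\geq2$ and the $c_i$ are elliptic.
\end{theorem}

The second assertion follows from the first, because a real form of
odd degree in two or more variables has a nontrivial real zero. For
the first, take an orthogonal basis $v_j$ of $V_0$. By \eref{odd} we
can choose a frame in which all the $\deg\{v_j,v_j\}$ are odd and no
$\sigma(c_i)$ vanishes at $\mathbf{d}x^1$. A change of basis alters
$\deg\det$ of the matrix of brackets by an even number. So for the
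matrix $G$ of brackets of any basis of $V$,
\begin{equation}
    \deg\det G\equiv\dim V_0\equiv\nu_t\pmod2\ .
    \label{parity}
\end{equation}

Put $A=E[\partial_1]$. Let $\Sigma$ be the set of nonzero $c\in A$
such that, in every factorization $c=ab$ in $A$, both factors have
even degree. This set is $*$-stable. Equivalently, $c\in\Sigma$ when
all composition factors of $A/Ac$ have even dimension over $E$, which
shows that $\Sigma$ is closed under products. For $c\in\Sigma$ and
$a\in A$, the annihilator of $a$ in $A/Ac$ is some $A\tilde c$. Since
$A/A\tilde c$ embeds in $A/Ac$, we have $\tilde c\in\Sigma$ and
$\tilde ca\in Ac$. Thus $\Sigma$ is a left Ore set, and by $*$ also a
right Ore set. Let $A_\Sigma$ be the localization.

The $c_i$ belong to $\Sigma$. For if $c_i=ab$, then
$\sigma(c_i)=\sigma(a)\sigma(b)$, with $\sigma$ extended
multiplicatively to fractions. Here $\sigma(a)$ and $\sigma(b)$ are
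polynomials in $\xi_1$ over $K(\xi_2,\dots,\xi_d)$, of degrees at most
$\deg a$ and $\deg b$. By our choice of frame their degrees add up to
$\deg c_i$, so they equal $\deg a$ and $\deg b$. By the same choice,
each irreducible factor of $\sigma(c_i)$ has its full, even, degree in
$\xi_1$. Gauss's lemma now shows that $\deg a$ and $\deg b$ are even.

Over $A_\Sigma$ the equations \eref{leading} can therefore be made
monic, and lemma \ref{lem.dual} provides a self-dual
$A_\Sigma$-lattice. For a basis of this lattice, $G$ is invertible
over $A_\Sigma$. Multiply $G$ by a common denominator in $\Sigma$, and
make it triangular by Euclid's algorithm over $A$. The diagonal
entries are then invertible in $A_\Sigma$. They are thus factors of
elements of $\Sigma$ and have even degree. So $\deg\det G$ is even,
and \eref{parity} proves the theorem.

We end this section by showing that self-duality is the only
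restriction which locality places on a linear reduced phase space.

\begin{theorem}
\label{thm.converse}
Let $V$ be an $F[\partial_t]$-module, of finite dimension over $F$,
with a nondegenerate bracket obeying \eref{skew} and \eref{conserved}.
Then $V$ is the reduced phase space, in an evolutionary slicing, of a
local quadratic action with coefficients in $K$ if and only if it has
a self-dual $\Ds$-lattice $\Lambda$ with
$\partial_t\Lambda\subset\Lambda$. The action can be chosen so that
$T\cong\Lambda$.
\end{theorem}

For necessity, we first note that an element $g^{-1}h\in F$ which lies
in $E[\partial_1]$ in every frame lies in $\Ds$. To see this, choose a
frame in which the leading coefficient of $g$ in $\partial_1$ belongs
to $K$. We can then divide within $\Ds$, obtaining $h=gc+r$ with
$\deg r<\deg g$. The element $g^{-1}r$ is a polynomial in $\partial_1$
of negative degree, so $r=0$.

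Let $\Lambda$ be the dual of $\bar T$ over $\Ds$. By lemma
\ref{lem.dual}, in every frame both $\bar T$ and $\Lambda$ lie in the
self-dual lattice $E[\partial_1]\bar T$. So all brackets among their
elements lie in $\Ds$, and
\[  \bar T\subset\Lambda\subset\Lambda^\#\subset\bar T^\#=\Lambda\ .
\]
The module $\Lambda$ is finitely generated, since it is contained in
the free module dual to a basis of $V$ taken from $\bar T$. It is
stable under $\partial_t$, by \eref{conserved} and the stability of
$\bar T$.

For sufficiency, take generators $e_1,\dots,e_k$ of $\Lambda$ and
arrange them in a column $e$. Choose matrices over $\Ds$ with
$G_{ij}=\{e_i,e_j\}$ and $\partial_te=He$. Then $G^*=-G$, and
\eref{conserved} reads $\dot G=HG+GH^*$. These relations say that
\begin{equation}
    J:=(H-\partial_t)G
    \label{action}
\end{equation}
is self-adjoint. It is therefore the Jacobi operator of the local
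Lagrangian ${1\over2}u\cdot Ju$, with $k$ fields.

The matrix $H-\partial_t$ is invertible as a series, so
${\cal F}^kJ={\cal F}^kG$. Let $a=\sum\partial_t^ja_j$ belong to $S$,
with $a_j\in\Ds^k$. Every column $r$ over $F$ with $Gr=0$ has $ar=0$,
and hence $a_jr=0$. So $a_j=x_jG$ with $x_j\in F^k$. The entries of
$a_j$ are the brackets $\{x_je,e_i\}$, which shows that
$x_je\in\Lambda^\#=\Lambda$. We may thus take $x_j\in\Ds^k$. This
proves that $S=D^kG$.

For a spatial row $x$, nondegeneracy gives $xG=0$ if and only if
$xe=0$. Hence $XG\mapsto Xe$ is a well defined $D$-linear map of $S$
onto $\Lambda$. It vanishes on $D^kJ$. Division by $H-\partial_t$
reduces any $X$ to a spatial row, so the kernel is exactly $D^kJ$.
Thus $T\cong\Lambda$, and the slicing is evolutionary. Lastly, by
\eref{bracket} the rows of $G$ have brackets
\[  \res\big((H-\partial_t)^{-1}G^*\big)=-G^*=G\ ,
\]
which are those of the $e_i$. This completes the proof.


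\section{Examples}
\label{sec.examples}

Electromagnetism in three space dimensions shows what the pairs of
theorem \ref{thm.pairs} look like. Let $b_i$ be the magnetic field and
$\pi_i$ the momentum conjugate to the vector potential. One may take
\[  Q^1=b_1\ ,\quad Q^2=b_2\ ,\quad
    P_1=\partial_3^{-1}\pi_2\ ,\quad P_2=-\partial_3^{-1}\pi_1\ .
\]

Next consider the chiral boson of Floreanini and Jackiw (1987),
\begin{equation}
    L={1\over2}u_x(\dot u-u_x)\ ,\qquad
    J=-\partial_x(\partial_t-\partial_x)\ .
\end{equation}
Here $\nu_t=1$ and $\{u,u\}=-\partial_x^{-1}$. The coefficient of
$\partial_t$ has odd order, as theorem \ref{thm.elliptic} requires.
Einstein's count is $\nu=2$: The missing half is the instantaneous
solution $u=f(t)$, which a tilted slicing would register. Two copies
of this model have $\nu_t=2$ but no conjugate pair. In fact a nonzero
$v=au^1+bu^2$ has
$\{v,v\}=-a\partial_x^{-1}a^*-b\partial_x^{-1}b^*$, and with real
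coefficients the leading symbols cannot cancel. So theorem
\ref{thm.pairs} says more than that the count is even, and it needs
its hypothesis on the slicing.

Effectiveness is needed too. The Lagrangian of Siegel (1984),
\begin{equation}
    L={1\over2}(\dot u^2-u_x^2)+\lambda(\dot u-u_x)^2\ ,
\end{equation}
is Lorentz invariant when $\lambda$ is given the appropriate boost
weight. Its solutions are $\dot u=u_x$ with $\lambda$ arbitrary, and
they are found by extracting a square root. In effective form the
constraints are $p_\lambda$, which is first class, and $p_u-u_x$,
whose bracket with itself is $-2\partial_x$. Thus
$\dim{\cal P}_f=4-2-1=1$.

Parity invariance is no substitute for effectiveness. A relativistic
version of the example of Pons \etal (1999) is
\begin{equation}
    L={1\over2}\partial_\mu\phi\,\partial^\mu\phi
        +{1\over2z}(\partial_\mu\phi\,\partial^\mu\chi)^2\ ,
    \label{ineffective}
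\end{equation}
with three scalar fields and $z\neq0$. It is invariant under the full
Poincar\'e group in any dimension. The equation for $z$ is
$(\partial_\mu\phi\,\partial^\mu\chi)^2=0$, so the field equations are
equivalent to
\[  \partial_\mu\partial^\mu\phi=0\ ,\qquad
    \partial^\mu\phi\,\partial_\mu\chi=0\ ,
\]
with $z$ arbitrary. Where $\dot\phi\neq0$, the fields $\phi$ and
$\chi$ are determined by the free analytic data $\phi,\dot\phi,\chi$
at $t=0$. This local, Lorentz and parity invariant Lagrangian
therefore has three physical initial data per point.

Finally, take any system of evolution equations
\begin{equation}
    \dot v^a=X^a(x,v,\partial_iv,\partial_i\partial_jv,\dots)\ ,
    \qquad a=1,\dots,k\ .
    \label{evolution}
\end{equation}
Suppose that it is the gauge invariant content of a local action on an
effective branch, in the sense that $T$ is isomorphic to the module of
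the linearization of \eref{evolution}. That module is free of rank $k$
over $\Ds$, so theorem \ref{thm.pairs} forces $k$ to be even. Hence
there is no such action for the Korteweg-de Vries equation, for the
Burgers equation, or for the five Euler equations of a gas in three
dimensions, whatever finite number of auxiliary and gauge fields is
added. The known actions with potentials or Clebsch variables have
further gauge invariants. For fluids, an obstruction to unconstrained
variational principles in the Eulerian variables was found by Schutz
and Sorkin (1977).


\section{Conclusions}
\label{sec.conclusions}

Our results can be collected as follows.

1) In a slicing without instantaneous modes, the reduced phase space
of any local bosonic action splits into conjugate pairs, and so do its
second class constraints. This is a statement about perturbations of
an analytic solution, or of the general solution. We have not
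constructed nonlinear canonical coordinates.

2) Einstein's count is even for every local Lagrangian. On an
effective invariant branch of a Lorentz invariant or generally
covariant theory it equals Dirac's count, so there are no half degrees
of freedom. A single null vector of the Hessian already removes a
whole one.

3) An odd value of Dirac's count requires either ineffective
constraints or an instantaneous operator whose symbol has a factor of
odd degree. Both possibilities occur. In two or more space dimensions
such an operator cannot be elliptic.

4) A linear reduced phase space comes from a local action without
instantaneous modes exactly when it contains a self-dual lattice
preserved by the evolution. Equation \eref{action} then gives an
action explicitly.

5) Pons \etal (1999) observed that canonical quantization calls for an
even dimensional phase space. For relativistic field theories with
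effective constraints, this requirement follows from the locality of
the action and need not be checked model by model.


\References

\item[]
Adler M 1979
    On a trace functional for formal pseudo-differential operators and
    the symplectic structure of the Korteweg-de Vries type equations
    {\it Invent.\ Math.} {\bf 50} 219-48

\item[]
Bergmann P G 1949
    Non-linear field theories
    \PR {\bf 75} 680-5

\item[]
Crisostomi M, Klein R and Roest D 2017
    Higher derivative field theories: degeneracy conditions and
    classes
    {\it J.\ High Energy Phys.} JHEP06(2017)124 arXiv:1703.01623

\item[]
D'Ambrosio F, Heisenberg L and Zentarra S 2023
    Hamiltonian analysis of $f(\mathbb{Q})$ gravity and the failure of
    the Dirac-Bergmann algorithm for teleparallel theories of gravity
    arXiv:2308.02250

\item[]
de Rham C, Garcia-Saenz S, Heisenberg L, Pozsgay V and Wang X 2023
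    To half-be or not to be?
    arXiv:2303.05354

\item[]
De Sole A, Kac V G and Valeri D 2014
    Dirac reduction for Poisson vertex algebras
    {\it Commun.\ Math.\ Phys.} {\bf 331} 1155-90

\item[]
Dieudonn\'e J 1943
    Les d\'eterminants sur un corps non commutatif
    {\it Bull.\ Soc.\ Math.\ France} {\bf 71} 27-45

\item[]
Dirac P A M 1950
    Generalized Hamiltonian dynamics
    {\it Can.\ J.\ Math.} {\bf 2} 129-48

\item[]
\dash 1964
    {\it Lectures on Quantum Mechanics}
    (New York: Yeshiva University Press)

\item[]
Djokovi\'c D \v{Z} 1976
    Hermitian matrices over polynomial rings
    {\it J.\ Algebra} {\bf 43} 359-74

\item[]
Einstein A 1955
    {\it The Meaning of Relativity} 5th edn
    (Princeton: Princeton University Press) appendix II

\item[]
Errasti D\'{\i}ez V 2022
    (Extended) Proca-Nuevo under the two-dimensional loupe
    arXiv:2212.02549

\item[]
Floreanini R and Jackiw R 1987
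    Self-dual fields as charge-density solitons
    \PRL {\bf 59} 1873-6

\item[]
Hassan S F and Rosen R A 2012
    Confirmation of the secondary constraint and absence of ghost in
    massive gravity and bimetric gravity
    {\it J.\ High Energy Phys.} JHEP04(2012)123

\item[]
Heisenberg L 2025
    Counting degrees of freedom: a method applicable from scalars to
    $f(\mathbb{Q})$ gravity and beyond
    arXiv:2509.18192

\item[]
Henneaux M, Kleinschmidt A and Lucena G\'omez G 2010
    A dynamical inconsistency of Ho\v{r}ava gravity
    \PR D {\bf 81} 064002

\item[]
Henneaux M and Teitelboim C 1988
    Dynamics of chiral (self-dual) $p$-forms
    {\it Phys.\ Lett.} B {\bf 206} 650-4

\item[]
Kolchin E R 1973
    {\it Differential Algebra and Algebraic Groups}
    (New York: Academic)

\item[]
Lenstra A K, Lenstra H W and Lov\'asz L 1982
    Factoring polynomials with rational coefficients
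    {\it Math.\ Ann.} {\bf 261} 515-34

\item[]
Li M and Pang Y 2009
    A trouble with Ho\v{r}ava-Lifshitz gravity
    {\it J.\ High Energy Phys.} JHEP08(2009)015

\item[]
Lyakhovich S and Piontkovski D 2025
    Degree of freedom count in linear gauge invariant PDE systems
    arXiv:2501.16042

\item[]
McConnell J C and Robson J C 1987
    {\it Noncommutative Noetherian Rings}
    (Chichester: Wiley)

\item[]
Peierls R E 1952
    The commutation laws of relativistic field theory
    {\it Proc.\ R.\ Soc.} A {\bf 214} 143-57

\item[]
Pommaret J-F 2001
    {\it Partial Differential Control Theory}
    (Dordrecht: Kluwer)

\item[]
Pons J M, Salisbury D C and Shepley L C 1999
    Reduced phase space: quotienting procedure for gauge theories
    \JPA {\bf 32} 419-30

\item[]
Sanongkhun J and Vanichchapongjaroen P 2019
    On constrained analysis and diffeomorphism invariance of
    generalised Proca theories
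    arXiv:1907.12794

\item[]
Scharlau W 1985
    {\it Quadratic and Hermitian Forms}
    (Berlin: Springer)

\item[]
Schutz B F and Sorkin R 1977
    Variational aspects of relativistic field theories, with
    application to perfect fluids
    {\it Ann.\ Phys., NY} {\bf 107} 1-43

\item[]
Seiler W M 2010
    {\it Involution: The Formal Theory of Differential Equations and
    its Applications in Computer Algebra}
    (Berlin: Springer)

\item[]
Siegel W 1984
    Manifest Lorentz invariance sometimes requires non-linearity
    {\it Nucl.\ Phys.} B {\bf 238} 307-16

\endrefs

\end{document}
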